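\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}{\mathfrak{g}_P}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\SE}{\mathsf{E}}
\newcommand{\SF}{\mathsf{F}}
\newcommand{\XT}{X^{\sharp T}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

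\begin{document}

\title[A Short Proof of the Gluing Theorem with a Nahm Pole]{A Short Proof of the Gluing Theorem for the Kapustin-Witten Equations with a Nahm Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Siqi He's gluing theorem for Nahm pole solutions of the Kapustin-Witten equations, for all exponents and weights in his statement. Two integrations by parts near the boundary replace the calculus of uniformly degenerate pseudodifferential operators. Exponential decay on the cylindrical ends is obtained from the linear equation satisfied by the time derivative of the solution, so no slice theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{Witten} conjectured that the Jones polynomial of a knot can be recovered by counting solutions of the Kapustin-Witten equations
\begin{equation}\label{KW}
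F_A-\Phi\wedge\Phi+\star d_A\Phi=0,\qquad d_A^{\star}\Phi=0
\end{equation}
with a singular boundary condition. Here $A$ is a connection on an $SU(2)$ bundle $P$ over an oriented Riemannian 4-manifold, and $\Phi$ is a 1-form with values in the adjoint bundle $\gp$. Away from the knot, the boundary condition prescribes a simple pole of $\Phi$, the Nahm pole.

He \cite{He} extended the gluing construction of Taubes \cite{Taubes82,Taubes84} to this setting. For $i=1,2$, let $X_i$ have boundary $Z_i$ and a cylindrical end $Y\times[0,\infty)$, the two ends inducing opposite orientations on $Y$. Let $(A_i,\Phi_i)$ be a smooth solution of \eqref{KW} with a Nahm pole along $Z_i$. Suppose that both solutions tend to the same flat $SL(2;\mathbb C)$ connection $\rho=(A_\rho,\Phi_\rho)$ on $Y$. Cutting them off at distance $T$ along the ends gives an approximate solution $(A^\sharp,\Phi^\sharp)$ on a glued manifold $\XT$. Write $KW(A,\Phi)$ for the pair of left-hand sides in \eqref{KW}, and $H^2_{(A_i,\Phi_i)}$ for the cokernel of its linearization at $(A_i,\Phi_i)$.

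We give a new proof of the following result, which is \cite[Theorem 1.1]{He} with the obstruction equation written out.

\begin{theorem}\label{main}
Assume that

(a) $\|(A_i,\Phi_i)-(A_\rho,\Phi_\rho)\|_{L^{p_0}_1(Y\times\{t\})}\to0$ as $t\to\infty$, for some $p_0\geq2$;

(b) $\rho$ is acyclic.

\noindent Let $p\geq2$ and $\lambda\in[1-\frac1p,1)$. Then each $H^2_{(A_i,\Phi_i)}$ is finite dimensional, and there are $C,\delta>0$ such that for all large $T$:

(1) there is a pair $(a,b)\in y^{\lambda+\frac1p}H^{1,p}_0$ of $\gp$-valued 1-forms on $\XT$ with
$$\|(a,b)\|_{y^{\lambda+\frac1p-1}L^p_1}\leq Ce^{-\delta T};$$

(2) there is a class $h\in H^2_{(A_1,\Phi_1)}\times H^2_{(A_2,\Phi_2)}$ with $|h|\leq Ce^{-\delta T}$ and
$$KW(A^\sharp+a,\Phi^\sharp+b)+\sigma(h)=0,$$
where $\sigma$ is an injective linear map independent of $T$. In particular, $(A^\sharp+a,\Phi^\sharp+b)$ solves \eqref{KW} if and only if $h=0$.

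The values of $\sigma$ can be taken smooth and compactly supported in $U_1\cup U_2$, for any nonempty interior open sets $U_i\subset X_i$ chosen in advance.
\end{theorem}

The weighted spaces are defined in Section \ref{fredholm}. As in \cite[Sections 4 and 7]{He}, solutions are taken in temporal gauge far along the ends. If (a) is given in another gauge, Theorem \ref{decay} supplies the gauge transformation to be made before cutting off.

The main difficulty is to show that the linearized operator has finite dimensional cokernel on weighted $L^p$ spaces. In \cite{He} this is deduced from kernel estimates for the parametrix of Mazzeo and Witten \cite{MW}, which is constructed in Mazzeo's pseudodifferential calculus \cite{Mazzeo}. We use no parametrix. Near the boundary the gauge-fixed operator is $-\partial_y+\Dir+B/y$ up to a bounded term, where $\Dir$ is a Dirac operator and $B$ is a symmetric endomorphism. All we need to know is that
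$$B\Dir=-\Dir B,\qquad B^2\geq1.$$
Pairing the adjoint equation with $\operatorname{sign}(B)u$ shows that the cokernel in weighted $L^2$ is finite dimensional (Lemma \ref{L2}). Testing the Weitzenb\"ock formula against a power of the unknown passes from $L^2$ to $L^p$ (Lemma \ref{Lp}). This gives the Fredholm property for $p\geq2$ and $0<\lambda<1$. That is half of the range of weights treated in \cite{MW,He}, and it contains every weight in Theorem \ref{main}.

The closest earlier work is Taubes's lectures \cite{TaubesLectures}. They prove instances of the Mazzeo-Witten theorems from first principles, using a Weitzenb\"ock formula and Hardy's inequality. The target space there is unweighted $L^2$, which corresponds to $p=2$, $\lambda=\frac12$, and Lemma \ref{Lp} extends that approach to other exponents and weights. The Clifford form of the operator also appears in \cite{TaubesLectures}, where it is credited to Cherkis \cite{Cherkis}. The multiplier in Lemma \ref{L2} turns the equation into a symmetric positive system in the sense of Friedrichs \cite{Friedrichs}, and truncated powers as test functions go back to Moser \cite{Moser}. Our decay proof adapts a convexity argument that is standard in Floer theory \cite{RS}. It replaces the Chern-Simons functional and the gauge fixing on slices used in \cite{He}; for other results on these ends see \cite{TaubesLectures,Holmes}. The estimate on the cylinder and the final patching are the usual ones \cite{DK,Donaldson,He}. We use no result of \cite{He,MW,Mazzeo,TaubesLectures}, and we do not revisit the Kuranishi model or the applications in \cite{He}.

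The paper is organized as follows. Section \ref{prelim} fixes notation and lists the classical facts we use. Section \ref{flow} contains the computations on a cylinder. Section \ref{fredholm} proves the Fredholm property, and Section \ref{exp} proves exponential decay. Section \ref{construct} constructs the solutions.

\section{Preliminaries}\label{prelim}

In this section we describe the equations and the boundary condition.

\subsection{The Kapustin-Witten Map}
Let $X$ be a connected oriented Riemannian 4-manifold which, outside a compact set, consists of a collar $Z\times(0,y_0)$ and an end $Y\times[0,\infty)$. Here $Z$ and $Y$ are closed, and both pieces carry product metrics, as in \cite{He}. The boundary $Z\times\{0\}$ is not regarded as part of $X$, and it may be empty. We write $t$ for the coordinate on the end. The collar coordinate is extended to a smooth function $y\colon X\to(0,1]$ equal to $1$ on the end.

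Put $\BA=A+i\Phi$, and write a pair $(a,b)$ of $\gp$-valued 1-forms as $u=a+ib$. In an orthonormal frame, $d_\BA^\star u=d_A^\star u+i\sum_\mu[\Phi_\mu,u_\mu]$. Since $F_\BA=F_A-\Phi\wedge\Phi+i\,d_A\Phi$, we have
\begin{equation}\label{expansion}
KW(A+a,\Phi+b)=KW(A,\Phi)+\ML u+\{u,u\},
\end{equation}
where $\{\cdot,\cdot\}$ is a pointwise bilinear map independent of $(A,\Phi)$, and
$$\ML u=(\re d_\BA u+\star\im d_\BA u,\ \im d_\BA^\star u).$$
Adding the gauge fixing component $\re d_\BA^\star u$ gives the operator
$$\MD u=(\re d_\BA u+\star\im d_\BA u,\ d_\BA^\star u).$$
Changing $(A,\Phi)$ by $\theta$ changes $\ML$ and $\MD$ by zeroth order terms that are pointwise linear in $\theta$.

\subsection{The Nahm Pole}
\begin{definition}
Let $\mathfrak e$ be a smooth $\gp$-valued 1-form on $Z$ which locally equals $\sum e_k\otimes\ft_k$, where $e_1,e_2,e_3$ is an orthonormal coframe and $[\ft_1,\ft_2]=\ft_3$ cyclically. It identifies $\gp|_Z$ with $TZ$. Let $A_0$ be the connection that corresponds to the Levi-Civita connection, so that $\mathfrak e$ is parallel. A pair $(A,\Phi)$ has a \emph{Nahm pole} if, for some such $\mathfrak e$, both $A-A_0$ and $\Phi-\mathfrak e/y$ are bounded on the collar.
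\end{definition}

\begin{remark}
The expansions assumed in \cite[Definition 2.1]{He} imply these bounds. The bracket relation is written there with a factor $2$; ours is the normalization for which the $y^{-2}$ terms of \eqref{KW} cancel. The factor would only double the endomorphism $B$ below, which affects none of the estimates.
\end{remark}

\subsection{Classical Tools}
Besides the Sobolev and Rellich theorems, and Hodge and spectral theory on closed manifolds, we use the following facts.

(i) Let $\mathcal P$ be a first order elliptic operator with smooth principal part and bounded zeroth order term. Let $\Omega'\Subset\Omega$ and $1<p,q<\infty$. If $u\in L^q(\Omega)$ and $\mathcal Pu\in L^p(\Omega)$, then $u\in L^p_1(\Omega')$ and
\begin{equation}\label{interior}
\|u\|_{L^p_1(\Omega')}\leq C\big(\|\mathcal Pu\|_{L^p(\Omega)}+\|u\|_{L^q(\Omega)}\big).
\end{equation}
For smooth coefficients the same holds with $L^p_{k+1}$ and $L^p_k$ in place of $L^p_1$ and $L^p$.

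(ii) If a bounded operator $\mathcal P$ between Banach spaces satisfies $\|u\|\leq C(\|\mathcal Pu\|+\|\mathcal Ku\|)$ with $\mathcal K$ compact, then it has finite dimensional kernel and closed range.

(iii) On a connected manifold, consider a second order linear system with smooth coefficients whose principal part is the scalar Laplacian. A solution that vanishes on a nonempty open set vanishes identically \cite{Aronszajn}. This is needed only to prescribe the sets $U_i$.

\section{The Flow Equations}\label{flow}

In this section we work on a product $M\times I$, with $M$ a closed 3-manifold and orientation $\mathrm{Vol}_M\wedge dt$. We write $\Phi=\phi+\phi_0\,dt$ and assume that $A$ is in temporal gauge, that is, it has no $dt$ component. A dot denotes $\partial_t$. The symbols $\star$, $F_A$, $d_A$ and $d_\BA=d_{A+i\phi}$ now refer to $M$.

\subsection{The Linearized Operator}
Identify $u=\alpha+\xi\,dt$ with $(\alpha,\xi)$, and a real 2-form $\omega_1\wedge dt+\star\omega_2$ with $\omega_1+i\omega_2$. The domain and target of $\MD$ then both consist of sections of $(\Lambda^1M\oplus\Lambda^0M)\otimes\mathbb C\otimes\gp$, with the real part of the Hermitian inner product. The four-dimensional Hodge star exchanges $\omega\wedge dt$ and $\star\omega$, and the four-dimensional covariant exterior derivative of $u$ is
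$$d_\BA\alpha+(d_\BA\xi-\dot\alpha-i[\phi_0,\alpha])\wedge dt.$$
Hence $\MD=-\partial_t+\MH$, where
\begin{equation}\label{H}
\MH(\alpha,\xi)=\big(i\,\overline{\star d_\BA\alpha}+d_\BA\xi-i[\phi_0,\alpha],\ d_\BA^\star\alpha+i[\phi_0,\xi]\big).
\end{equation}
Extend the dot and cross products complex bilinearly. For $\zeta\in\Lambda^1M\otimes\mathbb C$ define real linear maps
$$c(\zeta)(\alpha,\xi)=\big(i\,\overline{\zeta\times\alpha}+\xi\zeta,\ -\bar\zeta\cdot\alpha\big),\qquad \tau(\alpha,\xi)=(-i\alpha,i\xi).$$
They commute with the adjoint action of $\gp$. In an orthonormal coframe, \eqref{H} reads
\begin{equation}\label{clifford}
\MH=\sum_{k=1}^3\big(c(e_k)\nabla^A_k+c(ie_k)\ad\phi_k\big)+\tau\ad\phi_0.
\end{equation}

\begin{lemma}\label{cliff}
The six maps $c(e_k)$, $c(ie_k)$ are skew-symmetric, have square $-1$, and anticommute pairwise.
\end{lemma}
\begin{proof}
The inner product of $c(\zeta)(\alpha,\xi)$ with $(\alpha,\xi)$ is $\re(\xi\,\zeta\cdot\bar\alpha-\bar\xi\,\bar\zeta\cdot\alpha)=0$. Also
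$$c(\zeta)^2(\alpha,\xi)=\big(\bar\zeta\times(\zeta\times\alpha)-(\bar\zeta\cdot\alpha)\zeta,\ -|\zeta|^2\xi\big)=-|\zeta|^2(\alpha,\xi).$$
Polarizing in $\zeta$ gives the anticommutation relations.
\end{proof}

Thus $\MH$ is elliptic and formally self-adjoint, and $\MD^\star=\partial_t+\MH$. The principal symbol of $\MD$ at a point depends only on the metric and orientation there. So on any 4-manifold $\MD$ is elliptic, and $\MD\MD^\star$ has the principal part of the scalar Laplacian.

\subsection{The Velocity of a Solution}
The equations \eqref{KW} take the form
\begin{equation}\label{floweq}
\dot A=\star d_A\phi+[\phi_0,\phi],\qquad
\dot\phi=\star(F_A-\phi\wedge\phi)+d_A\phi_0,\qquad
\dot\phi_0=d_A^\star\phi.
\end{equation}

\begin{lemma}\label{velocity}
For a smooth solution of \eqref{floweq}, the velocity $v=(\dot A+i\dot\phi,\ i\dot\phi_0)$ satisfies $\dot v=\MH v$.
\end{lemma}
\begin{proof}
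We must show that $\MD v=0$. Differentiating \eqref{KW} in $t$ gives $\ML v=0$. The remaining component of $\MD v$ is $d_A^\star\dot A-\sum_{k=0}^3[\phi_k,\dot\phi_k]$. Since $d_A^\star\star d_A\phi=-\star[F_A\wedge\phi]$, the first equation of \eqref{floweq} gives
$$d_A^\star\dot A=\sum_{k=1}^3\big[\phi_k,(\star F_A+d_A\phi_0)_k\big]+[\phi_0,d_A^\star\phi].$$
By the Jacobi identity, $\sum_{k=1}^3[\phi_k,(\star(\phi\wedge\phi))_k]=0$. The other two equations now show that the right side is $\sum_{k=0}^3[\phi_k,\dot\phi_k]$.
\end{proof}

\subsection{Acyclic Connections}
A flat connection $\BA=A_\rho+i\Phi_\rho$ on $M$ is \emph{acyclic} if the complex $(\Omega^\bullet(\gp\otimes\mathbb C),d_\BA)$ has no cohomology in degrees $0$ and $1$. Let $\MH_\rho$ be the operator \eqref{H} for $(A,\phi,\phi_0)=(A_\rho,\Phi_\rho,0)$.

\begin{lemma}\label{acyclic}
If $\rho$ is acyclic, then $\MH_\rho\colon L^2_1(M)\to L^2(M)$ is invertible.
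\end{lemma}
\begin{proof}
By flatness and Stokes' theorem, $\int_M\mathrm{Tr}(d_\BA\alpha\wedge d_\BA\xi)=0$. So $i\,\overline{\star d_\BA\alpha}$ and $d_\BA\xi$ are orthogonal in $L^2$. If $\MH_\rho(\alpha,\xi)=0$, it follows that $d_\BA\alpha$, $d_\BA^\star\alpha$ and $d_\BA\xi$ all vanish, and Hodge theory gives $(\alpha,\xi)=0$. An injective self-adjoint elliptic operator on $M$ is invertible.
\end{proof}

\section{Fredholm Theory}\label{fredholm}

In this section $(A,\Phi)$ is a smooth pair on $X$ which has a Nahm pole and converges uniformly on the end to an acyclic flat connection $\rho$. We prove that $\MD$ is Fredholm.

\subsection{Weighted Sobolev Spaces}
Let $\nabla$ be defined by a connection equal to $A_0$ on the collar and to $A_\rho$ on the end. Put $d\nu=y^{-1}d\mathrm{Vol}$ and
$$\|u\|_{p,\lambda}=\|y^{-\lambda}u\|_{L^p(\nu)},\qquad
\|u\|_{\SE^p_\lambda}=\|u\|_{p,\lambda}+\|y\nabla u\|_{p,\lambda},\qquad
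\|f\|_{\SF^p_\lambda}=\|yf\|_{p,\lambda}.$$
The sections with finite norm form the spaces of \cite{He}:
$$\SE^p_\lambda=y^{\lambda+\frac1p}H^{1,p}_0,\qquad \SF^p_\lambda=y^{\lambda+\frac1p-1}L^p.$$
The space $C_c^\infty$ is dense in both, because $X$ has an exhausting sequence of cutoff functions $\chi_n$ with $|y\,d\chi_n|\leq C$. The operators $\ML$, $\MD$ and $\MD^\star$ are bounded from $\SE^p_\lambda$ to $\SF^p_\lambda$, and by definition
$$H^2_{(A,\Phi)}=\operatorname{Coker}\big(\ML\colon\SE^p_\lambda\to\SF^p_\lambda\big).$$

\begin{lemma}\label{scaled}
Let $1<p<\infty$ and $\lambda\in\mathbb R$. Then $\|u\|_{\SE^p_\lambda}\leq C(\|\MD u\|_{\SF^p_\lambda}+\|u\|_{p,\lambda})$ whenever the right side is finite. The same holds for $\MD^\star$.
\end{lemma}
\begin{proof}
Cover $X$ by balls whose radius is a fixed small multiple of the value of $y$ at the center, such that the doubled balls have bounded overlap. After rescaling these balls to unit size, the operators have uniformly controlled coefficients, since $y|\Phi|$ is bounded. Apply \eqref{interior} with $q=p$. The weight is constant up to a bounded factor on each doubled ball, so we may multiply by it and sum the $p$-th powers.
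\end{proof}

\subsection{The Nahm Pole Model}
By \eqref{clifford}, on the collar $\MD$ differs by a bounded endomorphism from
$$\MD_0=-\partial_y+\Dir+\frac By,\qquad \Dir=\sum_kc(e_k)\nabla_k,\qquad B=\sum_kc(ie_k)\ad\ft_k.$$

\begin{lemma}\label{B}
The endomorphism $B$ is symmetric and parallel, it anticommutes with $\Dir$, and $B^2\geq1$.
\end{lemma}
\begin{proof}
The first three claims follow from Lemma \ref{cliff} and $\nabla\mathfrak e=0$. For the last, put $r_k=c(ie_k)$. Since $\sum_k(\ad\ft_k)^2=-2$,
$$B^2=2+r_1r_2\ad\ft_3+r_2r_3\ad\ft_1+r_3r_1\ad\ft_2=2-r_1r_2r_3B.$$
As $r_1r_2r_3$ is an isometry, each eigenvalue $\kappa$ of $B$ satisfies $|\kappa^2-2|=|\kappa|$. So $|\kappa|$ is $1$ or $2$.
\end{proof}

The next two lemmas contain the analysis specific to the Nahm pole.

\begin{lemma}\label{L2}
Let $|\lambda|<1$. There are $\epsilon,C>0$ such that $\|u\|_{2,\lambda}\leq C\|\MD^\star u\|_{\SF^2_\lambda}$ for all $u\in\SE^2_\lambda$ supported in $\{y\leq\epsilon\}$.
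\end{lemma}
\begin{proof}
Let $S=B|B|^{-1}$. This is a parallel symmetric involution that anticommutes with $\Dir$. So $S\Dir$ is skew-adjoint, and $\lan\Dir u,Su\ran$ integrates to zero over each slice $Z\times\{y\}$. Also $\lan\partial_yu,Su\ran=\frac12\partial_y\lan u,Su\ran$. For $u\in C_c^\infty$ on the collar, integration by parts in $y$ gives
$$\int y^{-2\lambda}\lan\MD_0^\star u,Su\ran\,d\mathrm{Vol}
=\int y^{-2\lambda}\lan(|B|+\lambda S)u,u\ran\,d\nu\geq(1-|\lambda|)\|u\|_{2,\lambda}^2.$$
By Cauchy-Schwarz and density, every $u$ as in the statement satisfies
$$(1-|\lambda|)\|u\|_{2,\lambda}\leq\|y\MD_0^\star u\|_{2,\lambda}\leq\|\MD^\star u\|_{\SF^2_\lambda}+C\epsilon\|u\|_{2,\lambda}.$$
For small $\epsilon$ the last term is absorbed.
\end{proof}

\begin{lemma}\label{Lp}
Let $p\geq2$ and $0<\lambda<1$. There are $\epsilon,C>0$ such that $\|u\|_{p,\lambda}\leq C\|\MD u\|_{\SF^p_\lambda}$ for all $u\in\SE^2_\lambda$ supported in $\{y\leq\epsilon\}$.
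\end{lemma}

Note that $u$ is only assumed to lie in the $L^2$ space. Finiteness of the left side, when the right side is finite, is part of the conclusion.

\begin{proof}
The Weitzenb\"ock formula for $\Dir$ and Lemma \ref{B} give
$$\MD_0^\star\MD_0=-\partial_y^2+\Dir^2+\frac{B^2-B}{y^2}=\nabla^\star\nabla+\frac{B^2-B}{y^2}+\mathcal R,$$
where $\mathcal R$ is a bounded curvature term and $B^2-B\geq0$. Therefore
\begin{equation}\label{weitz}
\int\lan\MD_0u,\MD_0w\ran\,d\mathrm{Vol}
=\int\Big(\lan\nabla u,\nabla w\ran+\frac{\lan(B^2-B)u,w\ran}{y^2}+\lan\mathcal Ru,w\ran\Big)d\mathrm{Vol}.
\end{equation}
Both sides are continuous on $\SE^2_\lambda\times\SE^2_{1-\lambda}$, so \eqref{weitz} holds for our $u$ and every $w\in\SE^2_{1-\lambda}$ supported in $\{y\leq\epsilon\}$.

Write $v=y^{-\lambda}u\in\SE^2_0$ and $f=y^{1-\lambda}|\MD u|$. The claim is that $\|v\|_{L^p(\nu)}\leq C\|f\|_{L^p(\nu)}$. For $\eta>0$ put
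$$m(s)=\Big(\frac{s}{1+\eta s}\Big)^{p-2},\qquad \psi=m(|v|)\,v,\qquad w=y^{1-\lambda}\psi,$$
with $m\equiv1$ if $p=2$. We abbreviate $m(|v|)$ to $m$. Constants below do not depend on $\eta$ or $\epsilon$. Since $0\leq sm'(s)\leq(p-2)m(s)$, the chain rule gives
$$\lan\nabla v,\nabla\psi\ran\geq m|\nabla v|^2,\qquad|\nabla\psi|\leq(p-1)m|\nabla v|.$$
The function $m$ is bounded. So $w\in\SE^2_{1-\lambda}$, and $I=\int m\,(|y\nabla v|^2+|v|^2)\,d\nu$ is finite.

The first term on the right of \eqref{weitz} equals
$$\int\Big(\lan y\nabla v,y\nabla\psi\ran+\lambda(1-\lambda)\lan v,\psi\ran
+(1-\lambda)\lan y\partial_yv,\psi\ran+\lambda\lan v,y\partial_y\psi\ran\Big)d\nu.$$
With $G=\int_0^{|v|}sm(s)\,ds$, the last two inner products are $y\partial_yG$ and $y\partial_y(m|v|^2-G)$. In the variable $\log y$ they are integrable derivatives of integrable functions, so they integrate to zero. The second term on the right of \eqref{weitz} is nonnegative, because $w$ is a nonnegative multiple of $u$ at each point. The third is at least $-C\epsilon^2I$. Hence the right side of \eqref{weitz} is at least $(\lambda(1-\lambda)-C\epsilon^2)I$.

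On the left side we have
$$|\MD_0u|\leq y^{\lambda-1}(f+C\epsilon|v|),\qquad|\MD_0w|\leq Cy^{-\lambda}m\,(|y\nabla v|+|v|).$$
So the left side is at most $C(\int mf^2d\nu)^{1/2}I^{1/2}+C\epsilon I$. For small $\epsilon$ we conclude that
$$\int m|v|^2d\nu\leq I\leq C\int mf^2d\nu.$$
This is the claim if $p=2$. If $p>2$, then $m^{p/(p-2)}\leq m|v|^2$, and H\"older's inequality gives
$$\int mf^2d\nu\leq\Big(\int m|v|^2d\nu\Big)^{1-2/p}\|f\|_{L^p(\nu)}^2.$$
Thus $\int m|v|^2d\nu\leq C\|f\|^p_{L^p(\nu)}$. Let $\eta\to0$ and use monotone convergence.
\end{proof}

\subsection{The Cylindrical End}
\begin{lemma}\label{end}
Let $p\geq2$. There are $t_0,C>0$ such that $\|u\|_{L^p}\leq C\|\MD u\|_{L^p}$ for all $u\in L^2_1$ supported in $Y\times[t_0,\infty)$. The same holds for $\MD^\star$.
\end{lemma}
\begin{proof}
Let $f=(\mp\partial_t+\MH_\rho)u$. By Lemma \ref{acyclic}, the spectrum of $\MH_\rho$ avoids an interval $(-\kappa,\kappa)$. Variation of constants on the positive and negative spectral subspaces gives
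$$\|u(t)\|_{L^2(Y)}\leq\int_{\mathbb R}e^{-\kappa|t-s|}\|f(s)\|_{L^2(Y)}\,ds.$$
Let $N(u)$ be the $L^p(\mathbb R)$ norm of $t\mapsto\|u(t)\|_{L^2(Y)}$. It is finite because $L^2_1(\mathbb R)\subset L^p(\mathbb R)$. By Young's inequality,
$$N(u)\leq CN(f)\leq C\|\MD u\|_{L^p}+C\sup_{t\geq t_0}|(A,\Phi)-\rho|\cdot N(u).$$
For large $t_0$ the last term is absorbed. Finally apply \eqref{interior} with $q=2$ on the bands $Y\times(n,n+1)$ and sum the $p$-th powers. This gives $\|u\|_{L^p}\leq C(\|\MD u\|_{L^p}+N(u))$. The argument for $\MD^\star$ is identical.
\end{proof}

\subsection{The Fredholm Property}
\begin{theorem}\label{fred}
Let $p\geq2$ and $0<\lambda<1$. Then $\MD\colon\SE^p_\lambda\to\SF^p_\lambda$ is Fredholm. For each nonempty open set $U\subset X$ there is a finite dimensional space $V\subset C_c^\infty(U)$ with $\SF^p_\lambda=\MD(\SE^p_\lambda)+V$.
\end{theorem}
\begin{proof}
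Suppose that $u\in\SE^2_\lambda$ and $\MD u\in\SF^p_\lambda$. Then $u\in L^p_{\rm loc}$ by \eqref{interior}. Use a fixed partition of unity to split $u$ into a part supported in $\{y\leq\epsilon\}$, a part supported in $\{t\geq t_0\}$, and a part supported in a compact set $K$. The derivatives of the cutoff functions are supported in $K$. Lemmas \ref{Lp}, \ref{end} and \ref{scaled} show that $u\in\SE^p_\lambda$ and
\begin{equation}\label{global}
\|u\|_{\SE^p_\lambda}\leq C\big(\|\MD u\|_{\SF^p_\lambda}+\|u\|_{L^p(K)}\big).
\end{equation}
In particular \eqref{global} holds on $C_c^\infty$, and so on all of $\SE^p_\lambda$. By Rellich's theorem and (ii), $\MD\colon\SE^p_\lambda\to\SF^p_\lambda$ has finite dimensional kernel and closed range. This applies also with $p=2$.

The norm dual to that of $\SF^2_\lambda$ under the $L^2$ pairing is $\|\cdot\|_{2,-\lambda}$. So the annihilator of $\MD(\SE^2_\lambda)$ is
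$$\MN=\{w:\ \|w\|_{2,-\lambda}<\infty,\ \MD^\star w=0\}.$$
By Lemma \ref{scaled}, $\MN\subset\SE^2_{-\lambda}$. The same splitting, with Lemma \ref{L2} in place of Lemma \ref{Lp}, gives $\|w\|_{\SE^2_{-\lambda}}\leq C\|w\|_{L^2(K')}$ on $\MN$ for a compact set $K'$. Hence $\MN$ is finite dimensional. By (iii) applied to $\MD\MD^\star$, no nonzero element of $\MN$ vanishes on $U$. So there is a finite dimensional $V\subset C_c^\infty(U)$ which the $L^2$ pairing identifies with the dual of $\MN$.

Given $f\in C_c^\infty(X)$, choose $f_0\in V$ with $f-f_0$ orthogonal to $\MN$. Since $\MD(\SE^2_\lambda)$ is closed, $f-f_0=\MD u$ for some $u\in\SE^2_\lambda$. By the first paragraph, $u\in\SE^p_\lambda$. Thus the closed subspace $\MD(\SE^p_\lambda)+V$ contains $C_c^\infty(X)$, and it equals $\SF^p_\lambda$.
\end{proof}

Write $[f]$ for the class of $f$ in $H^2_{(A,\Phi)}$.

\begin{corollary}\label{inverse}
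For $p,\lambda,U$ as above, $H^2_{(A,\Phi)}$ is finite dimensional and $f\mapsto[f]$ is bounded. There are a linear map $\sigma\colon H^2_{(A,\Phi)}\to C_c^\infty(U)$ with $[\sigma(h)]=h$ and a bounded linear map $Q\colon\SF^p_\lambda\to\SE^p_\lambda$ such that
$$\ML Qf+\sigma[f]=f.$$
\end{corollary}
\begin{proof}
The map $(u,f_0)\mapsto\MD u+f_0$ on $\SE^p_\lambda\oplus V$ is surjective with finite dimensional kernel, so it has a bounded right inverse. Apply this inverse to sections with zero gauge fixing component, and then discard that component. We get $f=\ML Q_0f+\pi f$, where $Q_0$ and $\pi$ are bounded and $\pi$ takes values in a finite dimensional space $V'\subset C_c^\infty(U)$. Since $[f]=[\pi f]$, the first two claims follow, and $V'\to H^2_{(A,\Phi)}$ is onto. Let $\sigma$ be a linear section of it. For $f'\in V'$ we can write $f'-\sigma[f']=\ML jf'$ with $j\colon V'\to\SE^p_\lambda$ linear. Take $Q=Q_0+j\pi$.
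\end{proof}

\section{Exponential Decay}\label{exp}

In this section we show that hypotheses (a) and (b) force exponential convergence. In particular, Section \ref{fredholm} applies to the solutions in Theorem \ref{main}. Only the case $p_0=2$ of (a) is needed, and it follows from the others.

\begin{theorem}\label{decay}
Let $(A,\Phi)$ be a smooth solution of \eqref{KW} on $Y\times[0,\infty)$. Suppose that its slices $(A|_{Y\times\{t\}},\phi(t),\phi_0(t))$ converge in $L^2_1(Y)$ to $\rho=(A_\rho,\Phi_\rho,0)$, with $\rho$ flat and acyclic. Then $\rho$ solves \eqref{KW}. Moreover, there is a smooth gauge transformation, equal to $1$ near $t=0$, after which $A$ is temporal for large $t$ and
$$|\nabla^k((A,\Phi)-\rho)|\leq C_ke^{-\delta t}\qquad(k\geq0)$$
for some $\delta>0$. If $A$ is already temporal, no gauge transformation is needed.
\end{theorem}
\begin{proof}
Parallel transport in $t$ puts the solution in temporal gauge. It becomes a path $\gamma(t)=(A,\phi,\phi_0)$ solving \eqref{floweq}, and there is a smooth path $g_t$ of gauge transformations on $Y$ with $g_t\gamma(t)\to\rho$ in $L^2_1$. Let $v=\dot\gamma$ be the velocity, and let $\|\cdot\|_r$ denote the norm of $L^r(Y)$. By Lemma \ref{acyclic} and the embedding $L^2_1(Y)\subset L^6(Y)$, the operator $\MH$ at $\gamma(t)$ satisfies
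\begin{equation}\label{gap}
\|w\|_6\leq C\|\MH w\|_2\qquad\text{for all $w\in L^2_1(Y)$ and all large $t$.}
\end{equation}
Indeed, this inequality is gauge invariant, and at $g_t\gamma(t)$ we have $\|(\MH-\MH_\rho)w\|_2\leq C\|g_t\gamma(t)-\rho\|_3\|w\|_6$.

\emph{Step 1: $\|v\|_2\to0$.} By \eqref{floweq} and gauge invariance, $\|\dot A\|_2$ and $\|\dot\phi\|_2$ tend to $0$, and $\|\dot\phi_0\|_2$ tends to $\ell=\|d_{A_\rho}^\star\Phi_\rho\|_2$. For $z=(0,i\phi_0)$, both $\|z\|_2$ and $\|\MH z\|_2$ tend to $0$. So $\lan z,v\ran_{L^2}\to0$, while by Lemma \ref{velocity} its derivative $\|\dot\phi_0\|_2^2+\lan\MH z,v\ran_{L^2}$ tends to $\ell^2$. Hence $\ell=0$. This also shows that $\rho$ solves \eqref{KW}.

\emph{Step 2: decay in $L^2$.} Let $J(t)=\|v\|_2^2$. We have $\dot v=\MH v$, and $\dot\MH$ is a zeroth order operator of size at most $C|v|$. Therefore
$$\ddot J=4\|\MH v\|_2^2+2\lan\dot\MH v,v\ran_{L^2}\geq4\|\MH v\|_2^2-C\|v\|_2\|v\|_6^2.$$
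By \eqref{gap} and Step 1, there are $c_0,\delta>0$ with
$$\ddot J\geq c_0\|v\|_6^2\geq4\delta^2J$$
for large $t$. Since $J\to0$, the maximum principle gives $J\leq Ce^{-2\delta t}$. Now multiply $\ddot J\geq c_0\|v\|_6^2$ by a translate of a fixed nonnegative bump function, equal to $1$ on $[s,s+1]$, and integrate by parts twice. This gives $\int_s^{s+1}\|v\|_6^2\,dt\leq Ce^{-2\delta s}$. So $\int_0^\infty\|v\|_6\,dt$ is finite, and $\theta=\gamma-\rho$ is bounded in $L^6(Y)$.

\emph{Step 3: decay of all derivatives.} Say that $v$ \emph{decays} in a norm if that norm over $Y\times(s,s+1)$ is $O(e^{-\delta s})$. By Lemma \ref{velocity}, $(-\partial_t+\MH_\rho)v$ is a pointwise bilinear expression in $\theta$ and $v$. If $v$ decays in $L^r$ with $2\leq r<\infty$, then by H\"older's inequality and \eqref{interior} it decays in $L^q_1$, where $\frac1q=\frac1r+\frac16$. Since $\frac1q-\frac14=\frac1r-\frac1{12}$, finitely many rounds of this and the Sobolev embedding lead from $r=2$ to decay in $L^q_1$ for some $q>4$.

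For this $q$ and any $k\geq1$, the space $L^q_k$ is an algebra. If $v$ decays in $L^q_k$, then integration in $t$ bounds $\theta$ in $L^q_k(Y\times(s,s+1))$ uniformly in $s$, and so $v$ decays in $L^q_{k+1}$. Thus $v$ decays in every $C^k$. It follows that $\gamma(t)$ converges to a smooth limit $\gamma_\infty$ at the rate $e^{-\delta t}$ in every $C^k$.

\emph{Step 4: the limit.} Both $\gamma(t)$ and $g_t\gamma(t)$ converge in $L^6(Y)$. By the transformation law for connections, $g_t$ is bounded in $L^6_1(Y)$. Along some sequence $t_n\to\infty$ it converges, uniformly and weakly in $L^6_1$, to a gauge transformation $g$ with $g\gamma_\infty=\rho$. This $g$ is smooth, since it relates two smooth connections. So $gg_t^{-1}$ carries the original solution to the path $g\gamma(t)$, which has the required decay. Near $t=t_n$, for $n$ large, $gg_t^{-1}$ is uniformly close to $1$. Cutting off its logarithm there, we make it equal to $1$ for smaller $t$. If $A$ was temporal, then $g_t=g=1$.
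\end{proof}

\section{Constructing Solutions}\label{construct}

In this section we prove Theorem \ref{main}. We put both solutions in the gauge of Theorem \ref{decay}, with a common $\delta$. We fix $p\geq2$ and $\lambda\in[1-\frac1p,1)$, and write $\SE=\SE^p_\lambda$ and $\SF=\SF^p_\lambda$. All constants are independent of $T$.

\subsection{Approximate Solutions}
Let $t_i$ be the coordinate on the end of $X_i$, and let $X_i(s)=X_i\setminus\{t_i\geq s\}$. The manifold $\XT$ is obtained from $X_1(2T)$ and $X_2(2T)$ by identifying the regions $Y\times(T,2T)$ through $t_1+t_2=3T$. We call this region the neck. The bundles are glued by their identifications with the bundle of $\rho$. The function $y$, the connection $\nabla$ and the norms carry over to $\XT$, and $y=1$ on the neck.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $(A^\sharp,\Phi^\sharp)$ equal $(A_i,\Phi_i)$ on the part of $X_i(2T)$ outside the neck, and on the neck put
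$$(A^\sharp,\Phi^\sharp)=\rho+\sum_{i=1}^2\chi(t_i-T)\big((A_i,\Phi_i)-\rho\big).$$
The error $\varepsilon_T=KW(A^\sharp,\Phi^\sharp)$ is supported in two bands of length one. By Theorem \ref{decay},
\begin{equation}\label{error}
\|\varepsilon_T\|_{\SF}\leq Ce^{-\delta T}.
\end{equation}

\begin{lemma}\label{quadratic}
On $\XT$ we have $\|u\|_{y^{\lambda+\frac1p-1}L^p_1}\leq C\|u\|_{\SE}$ and $\|\{u,u'\}\|_{\SF}\leq C\|u\|_{\SE}\|u'\|_{\SE}$.
\end{lemma}
\begin{proof}
Put $\mu=\lambda+\frac1p-1\geq0$. Then
$$\|u\|_{\SE}=\|y^{-\mu-1}u\|_{L^p}+\|y^{-\mu}\nabla u\|_{L^p},\qquad\|f\|_{\SF}=\|y^{-\mu}f\|_{L^p}.$$
The Leibniz rule gives $\|y^{-\mu}u\|_{L^p_1}\leq C\|u\|_{\SE}$, which is the first claim. Since $p\geq2$, the space $L^p_1$ embeds in $L^{2p}$. The constant does not depend on $T$, as one sees by summing over unit bands and two fixed compact manifolds with boundary. The second claim follows from H\"older's inequality and $y^{-\mu}\leq y^{-2\mu}$.
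\end{proof}

\subsection{The Approximate Right Inverse}
Let $\ML_i$ and $\ML^\sharp$ be the linearizations at $(A_i,\Phi_i)$ and $(A^\sharp,\Phi^\sharp)$. Since $0<\lambda<1$, Corollary \ref{inverse} applies to $X_i$ and $U_i$ and gives maps $Q_i$ and $\sigma_i$. For large $T$ the values of $\sigma_i$ are supported in $X_i(T)$. These two sets are disjoint in $\XT$, so
$$\sigma(h_1,h_2)=\sigma_1(h_1)+\sigma_2(h_2)$$
is injective. Choose a partition of unity $\beta_1+\beta_2=1$ on $\XT$ with $\beta_i$ supported in $X_i(2T)$ and $|d\beta_i|\leq C/T$. For $f\in\SF(\XT)$, let $f_i$ be its restriction to $X_i(2T)$, extended by zero to $X_i$. Put
$$Qf=\beta_1Q_1f_1+\beta_2Q_2f_2,\qquad \Pi f=([f_1],[f_2]).$$
Both maps are bounded uniformly in $T$.

\begin{lemma}\label{patch}
We have $\ML^\sharp Qf+\sigma(\Pi f)=f+Rf$, where $\|Rf\|_{\SF}\leq CT^{-1}\|f\|_{\SF}$.
\end{lemma}
\begin{proof}
Since $\ML_iQ_if_i+\sigma_i[f_i]=f_i$ and $\beta_i\sigma_i=\sigma_i$,
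$$Rf=\sum_{i=1}^2\big([\ML^\sharp,\beta_i]+\beta_i(\ML^\sharp-\ML_i)\big)Q_if_i.$$
The operators in parentheses have order zero and are supported on the neck. By Theorem \ref{decay}, their size is at most $C(T^{-1}+e^{-\delta T})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{expansion} and Lemma \ref{patch},
\begin{equation}\label{final}
KW\big((A^\sharp,\Phi^\sharp)+Qf\big)+\sigma(\Pi f)=f-\Psi(f),
\end{equation}
where $\Psi(f)=-\varepsilon_T-Rf-\{Qf,Qf\}$. Consider the closed ball of radius $r=2\|\varepsilon_T\|_{\SF}$ about $0$ in $\SF(\XT)$. By Lemmas \ref{quadratic} and \ref{patch}, the Lipschitz constant of $\Psi$ on this ball is at most $C(T^{-1}+r)$. By \eqref{error}, this is at most $\frac12$ for large $T$. As $\|\Psi(0)\|_{\SF}=r/2$, the map $\Psi$ is a contraction of the ball into itself. Let $f$ be its fixed point, and set
$$(a,b)=Qf,\qquad h=\Pi f.$$
Then $\|(a,b)\|_{\SE}+|h|\leq Cr\leq Ce^{-\delta T}$. With Lemma \ref{quadratic} this proves (1). Equation \eqref{final} and the injectivity of $\sigma$ prove (2). The assertions on the dimension of $H^2_{(A_i,\Phi_i)}$ and the support of $\sigma$ are contained in Corollary \ref{inverse}.\qed

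\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, \emph{Fivebranes and knots}, Quantum Topol. \textbf{3} (2012), 1--137.

\bibitem{He} S.~He, \emph{A gluing theorem for the Kapustin-Witten equations with a Nahm pole}, J. Topol. \textbf{12} (2019), 855--915. Numbering refers to arXiv:1707.06182.

\bibitem{Taubes82} C.~H.~Taubes, \emph{Self-dual Yang-Mills connections on non-self-dual 4-manifolds}, J. Differential Geom. \textbf{17} (1982), 139--170.

\bibitem{Taubes84} C.~H.~Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. \textbf{19} (1984), 517--560.

\bibitem{MW} R.~Mazzeo and E.~Witten, \emph{The Nahm pole boundary condition}, Contemp. Math. \textbf{621} (2014), 171--226; arXiv:1311.3167.

\bibitem{Mazzeo} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

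\bibitem{TaubesLectures} C.~H.~Taubes, \emph{Lectures on the linearized Kapustin-Witten equations on $(0,\infty)\times Y$}, arXiv:2008.09538.

\bibitem{Cherkis} S.~A.~Cherkis, \emph{Octonions, monopoles, and knots}, Lett. Math. Phys. \textbf{105} (2015), 641--659.

\bibitem{Friedrichs} K.~O.~Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. \textbf{11} (1958), 333--418.

\bibitem{Moser} J.~Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

\bibitem{RS} J.~W.~Robbin and D.~A.~Salamon, \emph{Asymptotic behaviour of holomorphic strips}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 573--612.

\bibitem{Holmes} A.~Holmes, \emph{The Kapustin-Witten equations on cylindrical manifolds}, D.Phil. thesis, University of Oxford, 2025.

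\bibitem{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{Floer Homology Groups in Yang-Mills Theory}, Cambridge University Press, 2002.

\bibitem{Aronszajn} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\end{thebibliography}

\end{document}
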